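\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\shc}{\operatorname{shc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ms}[2]{\langle #1,#2\rangle}

\title[Unimodality in height one]{The Warnaar--Zudilin unimodality conjecture in height one, up to finitely many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A20; Secondary 05A16, 05A30, 11B65}
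\keywords{$q$-factorial ratios, unimodality, saddle-point method, Landau's criterion, additive semigroups}

\begin{document}

\begin{abstract}
A ratio of $q$-factorials that satisfies Landau's criterion is a polynomial $D(q)$. Warnaar and Zudilin conjectured that
$(1+q)D(q)$ is unimodal, and asked for a proof that $D$ becomes unimodal when its parameters are multiplied by a large
integer. The ratios of height one form three two-parameter families together with the dilates of $52$ sporadic ratios, and
the conjecture was known for two of the three families and for the undilated sporadic ratios. We prove it for all but
finitely many ratios of height one, and we answer the question for every ratio of height one. We also give a sufficient
condition valid in every height. The sign of a first difference is read off from an exact quotient of two Fourier integrals
with a common weight. The minor arcs are controlled by showing that the level sets of the logarithm of an Euler factor are
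additive semigroups. We do not compute the exceptional set.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}\label{sec:intro}
%======================================================================

Write $[n]=(1-q^n)/(1-q)$ and $[n]!=[1][2]\cdots[n]$. Tuples of positive integers $\ba=(a_1\ge\dots\ge a_r)$ and
$\bb=(b_1\ge\dots\ge b_s)$ form a \emph{Landau pair} of \emph{height} $h=s-r\ge1$ if $\sum a_i=\sum b_i$ and
\begin{equation}\label{eq:landau}
  \delta(u):=\sum_i\lfloor a_i/u\rfloor-\sum_i\lfloor b_i/u\rfloor\ \ge0\qquad(u>0).
\end{equation}
The pair is \emph{reduced} if no $a_i$ equals any $b_j$. For a Landau pair,
\[
  D(\ba,\bb;q):=\frac{[a_1]!\cdots[a_r]!}{[b_1]!\cdots[b_s]!}
\]
is a palindromic polynomial. Its \emph{dilates} are $D_n(q):=D(n\ba,n\bb;q)$. A polynomial is \emph{unimodal} if its
coefficients weakly increase and then weakly decrease.

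\begin{maintheorem}
The polynomial $(1+q)D(\ba,\bb;q)$ is unimodal for all but finitely many reduced Landau pairs of height one. For every Landau
pair of height one, $D_n(q)$ is unimodal for all sufficiently large $n$.
\end{maintheorem}

\noindent By Bober's classification~\cite[Theorem~1.2]{Bober}, every reduced pair of height one gives either a member of one of
the families
\begin{equation}\label{eq:families}
  \frac{[m+l]!}{[m]!\,[l]!},\qquad \frac{[2m]!\,[2l]!}{[m]!\,[l]!\,[m+l]!},\qquad
  B_{m,k}(q):=\frac{[2m]!\,[m-k]!}{[m]!\,[k]!\,[2m-2k]!}\quad(1\le k\le m),
\end{equation}
or a dilate of one of $52$ sporadic ratios. The best known sporadic pair is Chebyshev's $(30,1;15,10,6)$. Our contribution
concerns the third family and the sporadic pairs.

\begin{theorem}\label{thm:one}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each of the $52$ sporadic pairs, $D_n(q)$ is unimodal for all large $n$.
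\item There is an $m_0$ such that, for $m\ge m_0$, the polynomial $(1+q)B_{m,k}$ is unimodal for all $1\le k\le m$, and
$B_{m,k}$ itself is unimodal for all $5\le k\le m$.
\end{enumerate}
\end{theorem}

\noindent Most of the sporadic pairs are covered by a criterion that does not involve the height one assumption. Put $A:=a_1$ and
\begin{equation}\label{eq:T}
  T:=hA^2+\sum_i(A-2a_i)_+^2-\sum_i(A-2b_i)_+^2 .
\end{equation}

\begin{theorem}\label{thm:any}
Let $(\ba,\bb)$ be a Landau pair of any height. If $b_i\ge\min(a_i,A/2)$ for $1\le i\le r$ and $13T\ge(r+s)A^2$, then $D_n(q)$ is
unimodal for all large $n$.
\end{theorem}

\subsection*{History}
Warnaar and Zudilin began the study of the coefficients of $D$ in~\cite{WZ11}, where they proved nonnegativity for the
families~\eqref{eq:families}. In~\cite[Conjecture~5]{WZ25} they conjectured that $(1+q)D$ is unimodal, and they closed that
paper with the problem of proving that $D_n$ is unimodal for large $n$. They verified the conjecture by computer for the
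sporadic pairs with $n=1$, and reported further checks up to degree about $10^4$. The first family
in~\eqref{eq:families} is unimodal by Sylvester's theorem~\cite{Syl}. Warnaar and Zudilin left the other two open, and
observed that the factor $1+q$ appears to be needed for $B_{m,2}$ with $m$ odd.

The closest earlier result is due to Qin~\cite[Theorem~1.1]{Qin}, who recently proved that the second family, the $q$-super
Catalan polynomials, is unimodal for all $m,l\ge0$. That proof bounds the minor arcs through a positive recurrence belonging
to the family. Fourier methods for unimodality go back to Odlyzko and Richmond~\cite{OR} and Almkvist~\cite{Alm}; see
also~\cite{MPP,MSZ}. We know of no earlier proof of Theorem~\ref{thm:one}(ii), or of Theorem~\ref{thm:one}(i) for any
sporadic pair.

\subsection*{Why level sets}
Our starting point is Padhi's proof~\cite{Padhi} that the number of partitions of $n$ into $k$ parts is unimodal in $k$. There
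two neighbouring terms are compared through an exact quotient of integrals of a single function $\chi$, taken at a saddle
point, so that the large factors cancel. The minor arcs are estimated by writing $-\log|\chi|$ as a sum of nonnegative terms
$\omega(j)$ and discarding the inconvenient ones.

The quotient carries over to factorial ratios, but the second step does not. We get $-\log|\chi|=\sum e(j)\omega(j)$ with
$\sum e(j)=0$, so even $|\chi|\le1$ needs proof. We therefore cut the sum along the levels of $\omega$. Each set
$\{\omega\le\lambda\}$ is closed under addition, and this is what links it to Landau's condition.

\subsection*{Strategy}
\begin{itemize}
\item The quotient of integrals shows that the coefficients increase up to the middle, provided that $\chi$ is small on the
  minor arcs (Proposition~\ref{prop:sign}).
\item The high levels of $\omega$ always give enough decay (Lemma~\ref{lem:gain}). It remains to see that no level contributes
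  negatively.
\item For $B_{m,k}$ this follows from a sumset inequality, uniformly in $m$ and $k$ (Proposition~\ref{prop:Bminor}). Bounded
  $k$ is treated separately, since the limit law is then a spline and not a Gaussian.
\item For dilates it becomes an inequality between Lebesgue measures. We prove it by M\"obius inversion for $45$ sporadic
  pairs, and by two counting rules for the other seven.
\end{itemize}
The quotient of integrals, the termwise derivative bounds and the use of the Dirichlet kernel are adapted from~\cite{Padhi}.
A saddle point placed halfway between two coefficients also occurs in~\cite{Qin}. Counting inequalities for semigroups are
known in a different role, as a criterion for a product to be the Hilbert series of a complete intersection;
see~\cite{BS} and, for a recent application to positivity, \cite{YZ}.

\subsection*{Scope}
The thresholds in our theorems are not computed. Thus the conjecture stays undecided for a finite set of ratios of height
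one, and we do not give the explicit bound that is also requested in~\cite{WZ25}. None of our arguments needs a computer.
Qin's theorem, which is computer-assisted, is used only to include the second family in the Main Theorem.

\subsection*{Organisation}
Sections~\ref{sec:rep}--\ref{sec:main} reduce unimodality to a bound on the minor arcs. Section~\ref{sec:minor} derives that
bound from an inequality for level sets, which is the subject of Section~\ref{sec:level}. Section~\ref{sec:bounded} deals with
bounded $k$. The theorems are deduced in Section~\ref{sec:assembly}, using the check of the sporadic pairs in
Section~\ref{sec:finite}.

\subsection*{Conventions}
We write $\sinc u=\sin u/u$, $\shc u=\sinh u/u$ and $u_+=\max(u,0)$. Lebesgue measure is $|\cdot|$, and $\|x\|_p$ is the
distance from $x$ to $p\ZZ$. The letters $c,C$ denote positive constants that may change from line to line. We use freely
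that a product of palindromic unimodal polynomials with nonnegative coefficients is again such a
polynomial~\cite[Proposition~1]{Stanley}.

%======================================================================
\section{Notation and an exact reduction}\label{sec:rep}
%======================================================================

The \emph{profile} of a Landau pair and its primitive are
\[
  e(x):=\#\{i:b_i\ge x\}-\#\{i:a_i\ge x\},\qquad E(x):=\int_0^xe(u)\dd u\qquad(x>0).
\]
By~\eqref{eq:landau}, $A$ is the largest entry of the pair. The profile equals $h$ on $(0,1]$, is constant on each $(j-1,j]$,
vanishes beyond $A$, and has integral $0$. The $n$-th dilate has profile $e(x/n)$. Moreover
\begin{equation}\label{eq:prod}
  \delta(u)=-\sum_{\nu\ge1}e(\nu u),\qquad D(q)=\prod_{j\ge1}(1-q^j)^{-e(j)}=:\sum_{j=0}^Nd_jq^j .
\end{equation}
The cyclotomic polynomial $\Phi_j$, $j\ge2$, occurs in $D$ with multiplicity $\delta(j)$. We have $d_0=1$ and $d_j=d_{N-j}$, so
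it is enough to show $d_j\ge d_{j-1}$ for $1\le j\le N/2$.

\subsection{The common weight}
The even function
\begin{equation}\label{eq:F}
  F(w):=\ee^{Nw/2}D(\ee^{-w})=D(1)\prod_j\shc(jw/2)^{-e(j)}
\end{equation}
is positive on the real axis. Let $K=\log F$, which is analytic for $\re w>0$ and near $0$. For $\theta\ge0$ put
\[
  \chi_\theta(\varphi):=\frac{F(\theta-\ii\varphi)}{F(\theta)}\,\ee^{\ii\varphi K'(\theta)} .
\]

\begin{proposition}[Exact representation]\label{prop:rep}
Let $1\le j\le N/2$, $X:=(N+1)/2-j$ and $\theta\ge0$. Set
\[
  I_\pm:=\int_{-\pi}^{\pi}\chi_\theta(\varphi)\,\ee^{\ii(X-K'(\theta))\varphi}\,
  \frac{\ee^{(\theta-\ii\varphi)/2}\pm\ee^{-(\theta-\ii\varphi)/2}}2\dd\varphi .
\]
Then $d_j\pm d_{j-1}=\pi^{-1}F(\theta)\ee^{-X\theta}I_\pm$. In particular
$(d_j-d_{j-1})/(d_j+d_{j-1})=I_-/I_+$ when $I_+\ne0$, and at $\theta=0$
\begin{equation}\label{eq:rep0}
  d_j-d_{j-1}=\frac{D(1)}\pi\int_{-\pi}^{\pi}\chi_0(\varphi)\sin(X\varphi)\sin(\varphi/2)\dd\varphi .
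\end{equation}
\end{proposition}

\begin{proof}
With $w=\theta-\ii\varphi$, Cauchy's formula gives $2\pi d_j=\int F(w)\ee^{-Xw}\ee^{w/2}\dd\varphi$. The same integral with
$\ee^{-w/2}$ in place of $\ee^{w/2}$ is $2\pi d_{j-1}$. For~\eqref{eq:rep0}, note that $K'(0)=0$ and that $\chi_0$ is even.
\end{proof}

For $\theta>0$, the product~\eqref{eq:prod} gives
\begin{equation}\label{eq:mod}
  -\log|\chi_\theta(\varphi)|=\sum_je(j)\,\omega(j),\qquad
  \omega(x)=\omega_{\theta,\varphi}(x):=\frac12\log\Bigl(1+\frac{\sin^2(x\varphi/2)}{\sinh^2(x\theta/2)}\Bigr).
\end{equation}

\subsection{Two scales}
We consider families of Landau pairs in which each member carries integers $1\le k\le m$ such that the following hold, with
one constant $C_0\ge1$ for the whole family.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $e\ge1$ on $(0,k]$, $e\ge0$ on $(0,m]$, and $E\ge0$ everywhere.
\item\label{H2} $e=0$ beyond $C_0m$, $|e|\le C_0$, and $\sum_j|e(j)|\le C_0k$.
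\end{enumerate}
Constants may depend on the family but not on its member. Given $\theta\ge0$, put
\[
  L:=\min(m,1/\theta),\qquad M:=\min(k,L),\qquad \sigma^2:=K''(\theta).
\]
One should think of $M$ effective factors in $D$, each fluctuating on the scale $L$.

\begin{lemma}\label{lem:low}
Under~\ref{H1}, $d_j\ge d_{j-1}$ for $1\le j\le m$.
\end{lemma}

\begin{proof}
Modulo $q^{m+1}$, the polynomial $(1-q)D$ is a product of geometric series.
\end{proof}

%======================================================================
\section{Uniform derivative bounds}\label{sec:deriv}
%======================================================================

\begin{lemma}\label{lem:deriv}
Assume~\ref{H1} and~\ref{H2}. For $0\le\theta\le1/2$ and $m\ge2$,
\[
  cML^2\le\sigma^2\le CML^2,\qquad |K'''(\theta-\ii\varphi)|\le CML^3\quad\text{for }|\varphi|\le1/(C_0L).
\]
Also $N/2-K'(\theta)\le C\theta^{-2}$ for every $\theta>0$.
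\end{lemma}

\begin{proof}
\emph{Upper bounds.} Let $w=\theta-\ii\varphi$ and $i\in\{2,3\}$. If $\theta\le1/(C_0m)$, then $L=m$, $M=k$, and $|jw|\le\sqrt2$
whenever $e(j)\ne0$. As $\log\shc(z/2)$ is analytic for $|z|<2\pi$, \eqref{eq:F} gives
$|K^{(i)}(w)|\le C\sum|e(j)|j^i\le Ckm^i$.

If $\theta>1/(C_0m)$, then $1/\theta\le C_0L$. We differentiate the series for $\log(1-\ee^{-jw})$ termwise and use
$u^i\sum_\nu\nu^{i-1}\ee^{-\nu u}\le C\ee^{-u/2}$. This gives
\[
  |K^{(i)}(w)|\le C\theta^{-i}\sum_j|e(j)|\ee^{-j\theta/2}\le C\theta^{-i}\min(k,1/\theta)\le CML^i .
\]
The last assertion follows from $N/2-K'(\theta)=\sum e(j)j/(\ee^{j\theta}-1)$ and $|e|\le C_0$.

\emph{Lower bound.} By continuity we may take $\theta>0$. Let $f(x)=\theta^{-2}\shc(x\theta/2)^{-2}$, a decreasing function.
Summation by parts gives
\[
  \sigma^2=\sum_je(j)f(j)=\sum_jE(j)\bigl(f(j)-f(j+1)\bigr).
\]
All terms are nonnegative. The derivative of $\shc(u/2)^{-2}$ is at most $-cu$ on $[0,2]$, so $f(j)-f(j+1)\ge cj$ for $j\le L$.
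For these $j$ we also have $E(j)\ge\min(j,k)$. Now sum over $L/2\le j\le L$.
\end{proof}

%======================================================================
\section{The main term and the sign of the first difference}\label{sec:main}
%======================================================================

We add a third hypothesis on the family.
\begin{enumerate}[label=(H\arabic*),start=3]
\item\label{H3} For each $\tau_0>0$ there are $c,C$ such that, for all members with $k$ large enough,
\[
  |\chi_\theta(\varphi)|\le C\ee^{-cM}(L\varphi)^{-4}\qquad(0\le\theta\le m^{-1/3},\ \ \tau_0/L\le\varphi\le\pi).
\]
\end{enumerate}

\begin{lemma}\label{lem:gauss}
Assume~\ref{H1}--\ref{H3}. As $k\to\infty$, uniformly for $0\le\theta\le m^{-1/3}$,
\[
  \int_{|u|\le\pi\sigma}(1+u^2)\bigl|\chi_\theta(u/\sigma)-\ee^{-u^2/2}\bigr|\dd u\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
We have $M\ge k^{1/3}\to\infty$. Put $u=\sigma\varphi$. By Lemma~\ref{lem:deriv} and Taylor's theorem,
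$\log\chi_\theta(\varphi)=-u^2/2+O(|u|^3/\sqrt M)$ for $|\varphi|\le1/(C_0L)$. Fix $\tau_0$ so small that the error is at most
$u^2/4$ for $|\varphi|\le\tau_0/L$. That arc contributes $O(M^{-1/2})$. Off it $|u|\ge c\sqrt M$, so the Gaussian contributes
$o(1)$, and by~\ref{H3} the function $\chi_\theta$ contributes $O(M^{3/2}\ee^{-cM})$.
\end{proof}

\begin{proposition}\label{prop:sign}
In a family satisfying~\ref{H1}--\ref{H3}, every member with $k$ large enough has $d_j>d_{j-1}$ for $m<j\le N/2$, and hence is
unimodal.
\end{proposition}

\begin{proof}
Let $X$ be as in Proposition~\ref{prop:rep}. Error terms refer to $k\to\infty$ and are uniform in $j$.

\emph{The centre: $X\le m\sqrt k$.} Take $\theta=0$, so that $\xi:=X/\sigma$ is bounded. By~\eqref{eq:rep0} and
Lemma~\ref{lem:gauss},
\[
  \sigma I_-=\frac X{2\sigma^2}\int_{|u|\le\pi\sigma}\chi_0(u/\sigma)\,u^2\sinc(\xi u)\sinc\Bigl(\frac u{2\sigma}\Bigr)\dd u
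  =\frac X{2\sigma^2}\bigl(\sqrt{2\pi}\,\ee^{-\xi^2/2}+o(1)\bigr)>0 .
\]

\emph{The remaining range: $X>m\sqrt k$.} The function $K'$ passes continuously from $0$ to $N/2$ on $[0,\infty)$. Choose a saddle
point $\theta>0$ with $K'(\theta)=X$. Then $m<j-\frac12\le C\theta^{-2}$, so $\theta\le m^{-1/3}$ for large $k$.

We claim that $\theta\sigma\ge c$. If $\theta>1/m$, then $\theta\sigma\ge c\sqrt M$. If $\theta\le1/m$, then
$m\sqrt k<X=\int_0^\theta K''\le Ckm^2\theta$ and $\sigma\ge cm\sqrt k$. This proves the claim. Now
\[
  \sinh\frac{\theta-\ii\varphi}2=\sinh\frac\theta2\cos\frac\varphi2-\ii\cosh\frac\theta2\sin\frac\varphi2 .
\]
The second term is odd and is $O(|u|/\sigma)$, so by Lemma~\ref{lem:gauss} it contributes $o(1/\sigma)=o(\theta)$ to
$\sigma I_-$. Thus $\sigma I_-=(\sqrt{2\pi}+o(1))\,\theta/2$. In the same way $\sigma I_+=\sqrt{2\pi}+o(1)$. Hence
$d_j+d_{j-1}>0$ and
\[
  \frac{d_j-d_{j-1}}{d_j+d_{j-1}}=(1+o(1))\,\frac\theta2>0 .
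\]
Lemma~\ref{lem:low} covers $j\le m$.
\end{proof}

%======================================================================
\section{The minor arcs}\label{sec:minor}
%======================================================================

\subsection{Level sets}
Call $S\subset(0,\infty)$ \emph{admissible} if
\[
  S=\{x>0:\|x\|_p\le x\,\varepsilon(x)\}
\]
for some $p>0$ and some nondecreasing $\varepsilon:(0,\infty)\to[0,\infty]$. Dilates of admissible sets are admissible. So is
every half-line $[y,\infty)$: take $p>y$, and let $\varepsilon$ jump from $0$ to $\infty$ at $y$.

\begin{lemma}\label{lem:semi}
Admissible sets are closed under addition. For $\theta,\varphi,\lambda>0$, the set $\{x>0:\omega_{\theta,\varphi}(x)\le\lambda\}$ is
admissible.
\end{lemma}

\begin{proof}
If $x,y\in S$, then $\|x+y\|_p\le x\varepsilon(x)+y\varepsilon(y)\le(x+y)\varepsilon(x+y)$.

Put $p=2\pi/\varphi$ and $\kappa=(\ee^{2\lambda}-1)^{1/2}$. The level set is given by
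$\sin(\pi\|x\|_p/p)\le\kappa\sinh(x\theta/2)$. This says $\|x\|_p\le\rho(x)$, where
$\rho(x)=(p/\pi)\arcsin(\kappa\sinh(x\theta/2))$ if the arcsine is defined, and $\rho(x)=\infty$ otherwise. Since $\rho$ is
convex and $\rho(0)=0$, the quotient $\rho(x)/x$ is nondecreasing.
\end{proof}

\subsection{The high levels}
\begin{lemma}\label{lem:gain}
Let $\theta>0$, $\tau_0/L\le\varphi\le\pi$ and $\Omega:=\sup_{x\ge m}\omega(x)$. If $M$ is large in terms of $\tau_0$, then
\[
  G:=\sum_{j\le M}(\omega(j)-\Omega)_+\ \ge\ \max\Bigl(c_1M,\ 5\log\frac{L\varphi}{60\pi}\Bigr),
\]
where $c_1>0$ depends only on $\tau_0$.
\end{lemma}

\begin{proof}
Put $\tau=L\varphi$, $\xi=L\theta\le1$ and $R(x)=\tau|\sinc(x\varphi/2)|/\shc(x\theta/2)$. Then
$\omega(x)=\frac12\log(\xi^2+R(x)^2)-\log\xi$. For $x\ge m$ we have
$R(x)\le R_0:=\tau\sup_{v\ge\tau/2}|\sinc v|\le2$. As $\xi\le1$,
\begin{equation}\label{eq:gain1}
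  \omega(j)-\Omega\ge\frac12\log\frac{1+R(j)^2}{1+R_0^2}\qquad\text{whenever }R(j)\ge R_0 .
\end{equation}
From this and $\shc\frac12<2$ we get, for $j\le L$,
\begin{equation}\label{eq:gain2}
  (\omega(j)-\Omega)_+\ge\log\frac{R(j)}3,\qquad R(j)\ge\frac Lj\,|\sin(j\varphi/2)| .
\end{equation}
Let $s_0=\sup_{v\ge\tau_0/2}|\sinc v|<1$. Choose $0<\eta\le1/30$ with $\sinc(15\eta)/\shc(\eta/2)\ge(1+s_0)/2$, and put
$J=\lfloor\eta M\rfloor\ge2$.

\emph{The case $\tau\le30$.} Every $j\le J$ has $R(j)\ge\tau(1+s_0)/2$, while $R_0\le\tau s_0$. By~\eqref{eq:gain1} each such $j$
contributes at least a positive constant depending only on $\tau_0$.

\emph{The case $\tau>30$.} If $J\varphi<2\pi$, then each $j\le J/2$ has $\sin(j\varphi/2)\ge j\varphi/\pi$, so
$R(j)\ge\tau/\pi>9$. If $J\varphi\ge2\pi$, the Dirichlet kernel gives
\[
  \sum_{j\le J}\sin^2(j\varphi/2)\ge\frac J2-\frac1{2\sin(\varphi/2)}\ge\frac J4 .
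\]
Then at least $J/7$ indices $j\le J$ have $\sin^2(j\varphi/2)\ge1/8$, and for them $R(j)\ge30/\sqrt8>9$. In either event
$G\ge J/7$ by~\eqref{eq:gain2}.

\emph{The logarithmic bound.} We have $\varphi/\pi\le\sin(\varphi/2)\le|\sin(j\varphi/2)|+|\sin((j+1)\varphi/2)|$. So each of the
five pairs $\{1,2\},\dots,\{9,10\}$ contains a $j$ with $R(j)\ge\tau/(20\pi)$. Apply~\eqref{eq:gain2} once more.
\end{proof}

\subsection{The family \texorpdfstring{$B_{m,k}$}{B}}
\begin{proposition}\label{prop:Bminor}
The family of all $B_{m,k}$, $1\le k\le m$, satisfies~\ref{H1}--\ref{H3}.
\end{proposition}

\begin{proof}
With $l=m-k$, the profile is
\[
  e=\mathbf 1_{(0,k]}+\mathbf 1_{(l,m]}-\mathbf 1_{(2l,2m]} .
\]
It is at least $1$ on $(0,k]$, nonnegative on $(0,m]$ and nonpositive afterwards. This gives~\ref{H1}, and~\ref{H2} is clear.

Let $S$ be a set of positive integers closed under addition. Let $n_1,n_2,n_3$ count its elements in $(0,k]$, $(l,m]$ and
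$(2l,2m]$. We claim that $n_3\ge n_1+n_2$.

First, the sumset of $S\cap(l,m]$ with itself shows $n_3\ge2n_2-1$. Next, any interval $(y,y+k]$ with $y\ge0$ contains at least
$n_1$ elements of $S$: translate $S\cap(0,k]$ by the largest element of $S\cup\{0\}$ that is at most $y$. Hence $n_3\ge2n_1$.
Averaging gives $n_3\ge n_1+n_2-\frac12$, and the claim follows by integrality.

By Lemma~\ref{lem:semi} and $\sum e(j)=0$, the claim shows that $\sum_{\omega(j)>\lambda}e(j)\ge0$ for every $\lambda>0$. If
$\lambda\ge\Omega$, only indices $j<m$ occur in this sum. Therefore, for $\theta>0$,
\[
  -\log|\chi_\theta(\varphi)|=\int_0^\infty\sum_{\omega(j)>\lambda}e(j)\dd\lambda
  \ \ge\ \int_\Omega^\infty\#\{j\le k:\omega(j)>\lambda\}\dd\lambda\ \ge\ G .
\]
Average the two bounds of Lemma~\ref{lem:gain} with weights $\frac15$ and $\frac45$. This gives~\ref{H3} for $\theta>0$, and
$\theta=0$ follows by continuity.
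\end{proof}

\subsection{Dilates}
Say that a Landau pair satisfies the \emph{level-set inequality} if
\begin{equation}\label{eq:LS}
  \int_Se(x)\dd x\le0\qquad\text{for every admissible set }S .
\end{equation}
Equivalently, $e$ has a nonnegative integral over the complement of each admissible set.

\begin{proposition}\label{prop:dilates}
If a Landau pair of any height satisfies~\eqref{eq:LS}, then its dilates $D_n$ satisfy~\ref{H1}--\ref{H3} with $k=m=n$.
Consequently $D_n$ is unimodal for large $n$.
\end{proposition}

\begin{proof}
Half-lines in~\eqref{eq:LS} give $E\ge0$, so~\ref{H1} holds, and~\ref{H2} is clear. Here $M=L$ and $L\varphi\le\pi L$.
For~\ref{H3} it is thus enough to prove $-\log|\chi_\theta(\varphi)|\ge cL$ in the stated range. Fix $\tau_0$.

\emph{Step 1: the limiting potential.} For $1\le\Lambda\le\infty$ let $\tilde e(x)=e(x/\Lambda)$, with $\tilde e\equiv h$ if
$\Lambda=\infty$. Put $P(y)=h+\sum y^{a_i}-\sum y^{b_i}$. For $\re z>0$ define
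\[
  V(z):=-\int_0^\infty\tilde e(x)\log(1-\ee^{-xz})\dd x=\sum_{\nu\ge1}\frac{P(\ee^{-\nu\Lambda z})}{\nu^2z},
\]
where $\ee^{-\nu\Lambda z}=0$ if $\Lambda=\infty$. Let $\tilde E\ge0$ be the primitive of $\tilde e$. For real $\xi>0$,
integration by parts gives $V(\xi)=\int_0^\infty\tilde E(x)\,\xi/(\ee^{\xi x}-1)\dd x$. So $V$ decreases on $(0,\infty)$. As
$\tilde E(x)\ge x$ on $[0,1]$, we have $V(\xi)\ge1/2$ for $\xi\le1$.

For $t>0$ write $\omega=\omega_{\xi,t}$. By Lemma~\ref{lem:semi} and~\eqref{eq:LS}, every level in the following integral
contributes nonnegatively; this is trivial if $\Lambda=\infty$. Keeping the levels above $\Omega:=\sup_{x\ge1}\omega(x)$, we get
\begin{equation}\label{eq:ridge}
  V(\xi)-\re V(\xi\pm\ii t)=\int_0^\infty\int_{\omega>\lambda}\tilde e(x)\dd x\dd\lambda\ \ge\ \int_0^1(\omega(x)-\Omega)_+\dd x\ \ge\ 0 .
\end{equation}
If $\xi\le1$ and $t\ge\tau_0$, the last integral is at least $c_1$. To see this, apply Lemma~\ref{lem:gain} with $k=m$,
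$\theta=\xi/m$ and $\varphi=t/m$, divide by $m$, and let $m\to\infty$.

\emph{Step 2: $\theta\ge\eta/n$.} Put $c_2=\frac12\min(c_1,\frac14)$ and fix $0<\eta\le1$. We claim that for $n\ge n_0(\eta)$,
\begin{equation}\label{eq:step2}
  -\log|\chi_\theta(\varphi)|\ge c_2L\qquad(\eta/n\le\theta\le n^{-1/3},\ \ \tau_0/L\le\varphi\le\pi).
\end{equation}
Suppose not, and take counterexamples with $n\to\infty$, so that $L\to\infty$. Pass to a subsequence on which
$L\theta\to\xi\in[\eta,1]$, $n/L\to\Lambda\in[1,\infty]$, and $L\|\nu\varphi\|_{2\pi}$ has a limit in $[0,\infty]$ for every
$\nu\ge1$. Expanding~\eqref{eq:prod} and summing over $j$ gives, for $w=\theta-\ii\varphi$,
\begin{equation}\label{eq:lambert}
  \frac1L\log D_n(\ee^{-w})=\sum_{\nu\ge1}\frac{P(\ee^{-\nu nw})}{\nu L\,(\ee^{\nu w}-1)} .
\end{equation}
The $\nu$-th term is $O(1/(\eta\nu^2))$, so limits can be taken termwise. With $\varphi$ replaced by $0$ the limit is $V(\xi)$.

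A term with $L\|\nu\varphi\|_{2\pi}\to\infty$ tends to $0$. If this happens for all $\nu$, then
$-L^{-1}\log|\chi_\theta(\varphi)|\to V(\xi)\ge\frac12$.

Otherwise let $g$ be the least $\nu$ with a finite limit. By division with remainder, the limit is finite exactly when
$g\mid\nu$. On a further subsequence $gw\equiv(z+o(1))/L$ modulo $2\pi\ii$, where $z=g\xi-\ii t$ with $t$ real. Since $n$ is an
integer, \eqref{eq:lambert} tends to $V(z)/g$. Therefore
\[
  -L^{-1}\log|\chi_\theta(\varphi)|\longrightarrow V(\xi)-\re V(z)/g .
\]
If $g=1$, then $|t|\ge\tau_0$ and the limit is at least $c_1$. If $g\ge2$, then $\re V(z)\le V(g\xi)\le V(\xi)$
by~\eqref{eq:ridge}, and the limit is at least $\frac14$. In every case it is at least $2c_2$, a contradiction.

\emph{Step 3: $0\le\theta<\theta_0:=\eta/n$.} The zeros $\ee^{\ii\alpha}$ of $D_n$ lie on the unit circle, so
\[
  |F(\theta-\ii\varphi)|^2=\prod_\alpha\bigl(2\cosh\theta-2\cos(\varphi-\alpha)\bigr)
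\]
increases with $\theta\ge0$. Also $K(\theta_0)-K(0)\le Cn^3\theta_0^2$ by Lemma~\ref{lem:deriv}. Here $L=n$, and
\eqref{eq:step2} gives
\[
  |\chi_\theta(\varphi)|\le|\chi_{\theta_0}(\varphi)|\,\frac{F(\theta_0)}{F(0)}\le\exp\bigl(-c_2n+C\eta^2n\bigr).
\]
Neither $c_2$ nor $C$ depends on $\eta$, so we may fix $\eta$ with $C\eta^2\le c_2/2$. This proves~\ref{H3}, and
Proposition~\ref{prop:sign} gives the last assertion.
\end{proof}

%======================================================================
\section{The level-set inequality}\label{sec:level}
%======================================================================

\subsection{Linearisation}
Let $S$ be admissible and $y>0$. The \emph{linearisation of $S$ at $y$} is $S':=\{x>0:\|x\|_p\le\varepsilon_0x\}$, where
$\varepsilon_0=\varepsilon(y)$. Since $\varepsilon$ is nondecreasing,
\begin{equation}\label{eq:lin}
  S\cap(0,y]\subset S',\qquad S'\cap[y,\infty)\subset S .
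\end{equation}
If $\varepsilon_0=0$ then $S'$ is a null set, and if $\varepsilon_0\ge1$ then $S'=(0,\infty)$. Otherwise
\begin{equation}\label{eq:intervals}
  S'=\bigcup_{n\ge1}[n\alpha,n\beta],\qquad \alpha=\frac p{1+\varepsilon_0},\quad\beta=\frac p{1-\varepsilon_0}.
\end{equation}
Define $Y$ by $1/Y=1/\alpha-1/\beta$. The indices $n$ with $x\in[n\alpha,n\beta]$ form the set
$\mathcal N(x)=\ZZ\cap[x/\beta,x/\alpha]$, and this interval has length $x/Y$. So $S'\supset[Y,\infty)$, and the intervals
in~\eqref{eq:intervals} do not overlap below $Y$.

\subsection{Profiles that are nonnegative up to \texorpdfstring{$A/2$}{A/2}}
\begin{proposition}\label{prop:half}
The hypotheses of Theorem~\ref{thm:any} imply~\eqref{eq:LS}.
\end{proposition}

\begin{proof}
The condition $b_i\ge\min(a_i,A/2)$ gives $e\ge0$ on $(0,A/2]$. For $x>A/2$, \eqref{eq:prod} gives $e(x)=-\delta(x)\le0$. In
particular $E\ge0$. Let $S'$ be the linearisation of $S$ at $A/2$. By~\eqref{eq:lin}, $\int_Se\le\int_{S'}e$. The two
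degenerate forms of $S'$ give the value $0$, so assume~\eqref{eq:intervals}.

\emph{Case 1: $Y\le A/2$.} The complement of $S'$ lies in $(0,A/2]$, where $e\ge0$.

\emph{Case 2: $Y>A/2$, and either $Y\ge A$ or $\alpha>A/15$.} M\"obius inversion of~\eqref{eq:prod} gives
$-e(x)=\sum_\nu\mu(\nu)\delta(\nu x)$. Hence
\[
  -\int_{S'}e=\int_0^A\delta(u)W(u)\dd u,\qquad W(u):=\sum_{\nu:\ u/\nu\in S'}\frac{\mu(\nu)}\nu .
\]
Now $u/\nu\in S'$ exactly when $\nu$ divides an element of $\mathcal N(u)$. For $u<A$ this set has at most two elements. With
$\phi$ denoting Euler's function,
\[
  W(u)=0,\qquad W(u)=\frac{\phi(n)}n,\qquad\text{or}\qquad W(u)=\frac{\phi(n)}n+\frac{\phi(n+1)}{n+1}-1,
\]
according as $\mathcal N(u)$ is empty, $\{n\}$ or $\{n,n+1\}$. The third alternative cannot occur if $Y\ge A$, and it forces
$n+1\le14$ if $\alpha>A/15$. The values of $\phi(n)/n$ for $n\le14$ are
\[
  1,\ \tfrac12,\ \tfrac23,\ \tfrac12,\ \tfrac45,\ \tfrac13,\ \tfrac67,\ \tfrac12,\ \tfrac23,\ \tfrac25,\ \tfrac{10}{11},\
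  \tfrac13,\ \tfrac{12}{13},\ \tfrac37,
\]
and any two neighbours have sum greater than $1$. So $W\ge0$, and~\eqref{eq:landau} finishes this case.

\emph{Case 3: $A/2<Y<A$ and $\alpha\le A/15$.} Then $1/\beta=1/\alpha-1/Y\ge13/A$. Let $\gamma(x)=|(0,x]\setminus S'|$, which is
constant for $x\ge Y$. With $\psi(v)=\frac12\{v\}(1-\{v\})\in[0,\frac18]$, where $\{v\}$ is the fractional part,
\[
  \sum_{n\ge1}(x-n\alpha)_+=\frac{x^2}{2\alpha}-\frac x2+\alpha\,\psi(x/\alpha).
\]
Use this for $\alpha$ and for $\beta$. For $x\le Y$ it gives
$\gamma(x)=x-x^2/(2Y)-\alpha\psi(x/\alpha)+\beta\psi(x/\beta)$. So for all $x$, $\gamma(x)$ differs from
$\int_0^x(1-u/Y)_+\dd u$ by at most $\beta/8\le A/104$. The integral of $e$ over the complement of $S'$ is therefore
\[
  \sum_i\gamma(b_i)-\sum_i\gamma(a_i)\ \ge\ \frac1Y\int_0^YE(u)\dd u-\frac{(r+s)A}{104}
  \ \ge\ \frac1A\int_0^{A/2}E(u)\dd u-\frac{(r+s)A}{104}.
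\]
Direct integration shows that
\begin{equation}\label{eq:Tint}
  8\int_0^{A/2}E(u)\dd u=8\int_0^{A/2}e(u)\,(A/2-u)\dd u=T .
\end{equation}
So the lower bound equals $(13T-(r+s)A^2)/(104A)\ge0$.
\end{proof}

\subsection{Two counting rules}
For an admissible set $S$ write $\ms uv:=|S\cap(u,v]|$.

\begin{lemma}\label{lem:rules}
Let $j$ be a positive integer.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $j\ms uv\le\ms{ju}{jv}$ for $0\le u<v$.
\item Let $\ell>0$, and suppose that $S$ omits a point $x_0\ge j\ell$. Then $j\ms0\ell\le\ms u{u+\ell}$ for all $u\ge j\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) holds because $x\in S$ implies $jx\in S$.

(b) By~\eqref{eq:lin} we may replace $S$ by its linearisation $S'$ at $\ell$, which also omits $x_0$. If $S'$ is a null set there
is nothing to prove, so assume~\eqref{eq:intervals}. Put $i=\lfloor\ell/\alpha\rfloor$; we may assume $i\ge1$. Then
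\[
  |S'\cap(0,\ell]|\le\sum_{n\le i}n(\beta-\alpha)\le i^2(\beta-\alpha).
\]
Let $n=ji$, so that $n\alpha\le\min(u,x_0)$. The translates of $[n\alpha,n\beta]$ by $0,\alpha,2\alpha,\dots$ lie in $S'$. They
miss $x_0$, so they are disjoint. Hence they occupy measure $n(\beta-\alpha)$ in every interval of length $\alpha$ to the right
of $n\alpha$. The interval $(u,u+\ell]$ contains $i$ disjoint intervals of this kind, so it meets $S'$ in measure at least
$ji^2(\beta-\alpha)$.
\end{proof}

%======================================================================
\section{The family \texorpdfstring{$B_{m,k}$}{B} for bounded \texorpdfstring{$k$}{k}}\label{sec:bounded}
%======================================================================

With $l=m-k$ we have
\begin{equation}\label{eq:Bprod}
  B_{m,k}(q)=\prod_{i=1}^k\frac{(1-q^{2l+2i-1})(1+q^{l+i})}{1-q^i},\qquad \deg B_{m,k}=3kl+k^2 .
\end{equation}

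\subsection{The spline limit}
\begin{proposition}\label{prop:spline}
Fix $k\ge4$. Let $Q=B_{m,k}$ if $k\ge5$, and $Q=(1+q)B_{m,4}$ if $k=4$. Then $Q$ is unimodal for all large $m$.
\end{proposition}

\begin{proof}
Constants may depend on $k$. The proof of~\eqref{eq:rep0} applies to $Q$, and in this proof $d_j$, $X$ and $\chi_0$ refer to
$Q$. By Lemma~\ref{lem:low} we may assume $m<j\le\frac12\deg Q$. Then $X\ge\frac12$ and $\xi:=X/m\le3k/2-1$.

\emph{Minor arcs.} Let $\ee^{\ii\varphi_0}$ be a root of unity of order $g$, where $2\le g\le k$. Exactly $\lfloor k/g\rfloor$
denominator factors in~\eqref{eq:Bprod} vanish there. Since $B_{m,k}$ is a polynomial, at least as many numerator factors
vanish, and each of these is $O(\min(1,m|\varphi-\varphi_0|))$. So near $\varphi_0$,
\[
  |B_{m,k}(\ee^{\ii\varphi})|\le C\min\bigl(m,|\varphi-\varphi_0|^{-1}\bigr)^{\lfloor k/g\rfloor}.
\]
Away from these points $B_{m,k}$ is bounded on $\pi/k\le|\varphi|\le\pi$. The integral of $|Q|$ over that range is thus
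$O(m^{\lfloor k/2\rfloor-1})$ for $k\ge5$. For $k=4$ the factor $1+q$ lowers the exponent at $g=2$ to $1$, and the integral is
$O(\log m)$. As $Q(1)\ge cm^k$, the integral of $|\chi_0|$ over this range is $o(m^{-3})$ in both cases.

\emph{Central arc.} For $|\varphi|\le\pi/k$ put $u=m\varphi$. By~\eqref{eq:Bprod}, $|\chi_0(u/m)|\le C\min(1,|u|^{-k})$ and
$\chi_0(u/m)\to(\sinc u\,\cos(u/2))^k$. This limit is the Fourier transform of a probability density $f$, identified below,
which is of class $C^2$ because $k\ge4$. Dominated convergence in~\eqref{eq:rep0} gives, uniformly in $j$,
\[
  \frac{2\pi m^3}{XQ(1)}(d_j-d_{j-1})=\int_{-\infty}^\infty(\sinc u\,\cos(u/2))^k\,u^2\sinc(\xi u)\dd u+o(1)
  =-\frac{2\pi f'(\xi)}\xi+o(1).
\]

\emph{The sign of the limit.} It remains to show that $-f'(\xi)/\xi$, read as $-f''(0)$ at $\xi=0$, is positive on $[0,3k/2)$.
We have
\[
  \sinc u\,\cos(u/2)=\tfrac34\sinc(3u/2)+\tfrac14\sinc(u/2).
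\]
So $f$ is a convex combination of $k$-fold convolutions of the uniform densities on $[-\frac32,\frac32]$ and
$[-\frac12,\frac12]$. Convolving a function $f_0$ with the uniform density on $[-v,v]$ produces the derivative
$(f_0(\xi+v)-f_0(\xi-v))/(2v)$. Hence each of these convolutions is even and nonincreasing on $[0,\infty)$.

One of them is $\frac13S_k(\xi/3)$, where $S_k$ is the $k$-fold convolution of the uniform density on $[-\frac12,\frac12]$. Start
from the triangle $S_2$ and use $S_k'(\xi)=S_{k-1}(\xi+\frac12)-S_{k-1}(\xi-\frac12)$. By induction, $S_k'<0$ on $(0,k/2)$ for
$k\ge3$. For $k\ge4$ it follows that $S_k''(0)=2S_{k-1}'(\frac12)<0$. This gives the required strict sign.
\end{proof}

\subsection{Small \texorpdfstring{$k$}{k}}
\begin{lemma}\label{lem:small}
If $k\le3$ and $l\ge3$, then $(1+q)B_{m,k}$ is unimodal.
\end{lemma}

\begin{proof}
The polynomial $[u](1+q^v)$ is unimodal when $v\le u$. This settles $k\le2$, since
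\[
  B_{m,1}=[2l+1](1+q^{l+1}),\qquad (1+q)B_{m,2}=[2l+1](1+q^{l+1})\cdot[2l+3](1+q^{l+2}).
\]
For $k=3$ we have $(1+q)B_{m,3}=U_1U_2$, where
\[
  U_1=[2v_1+1](1+q^{v_1})(1+q^{v_1+1}),\qquad U_2=[u](1+q^v)(1+q^3+\dots+q^{w-3}),
\]
and the parameters are as follows.
\[
\begin{array}{c|cccc}
 l\bmod3 & v_1 & u & v & w\\\hline
 0 & l+2 & 2l+1 & l+1 & 2l+3\\
 1 & l+2 & 2l+3 & l+1 & 2l+1\\
 2 & l+1 & 2l+1 & l+3 & 2l+5
\end{array}
\]
In $(1-q)U_1$ the terms $\pm q^{2v_1+1}$ cancel, and the remaining negative terms lie beyond $\frac12\deg U_1$. So $U_1$ is
unimodal.

In every row $3\mid w$, $u\equiv v\pmod3$, $v\le u$, and $u+v>\frac12\deg U_2=\frac12(u+v+w-4)$. Also
$\frac12\deg U_2\le v+w-3$. Thus, up to the middle degree, the negative terms of
$(1-q)U_2=(1-q^u)(1+q^v)(1+q^3+\dots+q^{w-3})$ have the form $-q^{u+3i}$, and each is cancelled by a term $q^{v+3i'}$. So $U_2$
is unimodal too.
\end{proof}

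%======================================================================
\section{Proof of the Main Theorem}\label{sec:assembly}
%======================================================================

Theorem~\ref{thm:any} follows from Propositions~\ref{prop:half} and~\ref{prop:dilates}. Theorem~\ref{thm:one}(i) follows from
Proposition~\ref{prop:dilates} and Proposition~\ref{prop:sporadic} below.

For Theorem~\ref{thm:one}(ii), Propositions~\ref{prop:Bminor} and~\ref{prop:sign} give a $k_0\ge5$ such that $B_{m,k}$ is
unimodal whenever $m\ge k\ge k_0$. Each of the finitely many $k<k_0$ is covered, for large $m$, by
Proposition~\ref{prop:spline} or Lemma~\ref{lem:small}.

The first two families in~\eqref{eq:families} are unimodal by~\cite{Syl} and~\cite{Qin}. Theorem~\ref{thm:one} leaves out only
finitely many members of the third family and finitely many sporadic dilates. By Bober's classification, this proves the
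first sentence of the Main Theorem. For the second, cancel common entries, which does not change $D_n$, and note that the
$n$-th dilate of $B_{m,k}$ is $B_{nm,nk}$. \qed

\medskip
As an example in height two, take the pairs with entries $(6m,l;\,3m,2m,m-5l,6l)$, $m>5l$, found by
Soundararajan~\cite{Sound} and singled out in~\cite{WZ25}. Here $A=6m$, and the first hypothesis of Theorem~\ref{thm:any} is
clear. Since $e\ge1$ on $(0,2m]$, \eqref{eq:Tint} gives $13T\ge416m^2>6A^2$. So the large dilates of each of these pairs are
unimodal.

%======================================================================
\section{Finite verification for the sporadic pairs}\label{sec:finite}
%======================================================================

\begin{proposition}\label{prop:sporadic}
All $52$ sporadic pairs of~\cite[Table~2]{Bober} satisfy~\eqref{eq:LS}.
\end{proposition}

\begin{proof}
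Table~\ref{tab:pairs} lists $45$ of the pairs, with the value of~\eqref{eq:T}. Each has $b_i\ge\min(a_i,A/2)$ and
$13T\ge(r+s)A^2$. The closest case is $(20,7,2;14,10,4,1)$, where the latter reads $2912\ge2800$. So
Proposition~\ref{prop:half} applies.

\begin{table}[ht]
\caption{The sporadic pairs covered by Proposition~\ref{prop:half}.}\label{tab:pairs}
\small
\begin{tabular}{@{}lr@{\qquad}lr@{\qquad}lr@{}}
\toprule
$\ba;\bb$ & $T$ & $\ba;\bb$ & $T$ & $\ba;\bb$ & $T$\\
\midrule
9,1; 5,3,2 & 96 & 15,4; 8,6,5 & 240 & 18,5,3; 10,9,6,1 & 240\\
9,2; 6,4,1 & 56 & 15,4; 12,5,2 & 128 & 20,3,2; 10,8,6,1 & 448\\
10,6; 9,5,2 & 64 & 18,1; 9,6,4 & 444 & 20,6,1; 12,10,3,2 & 336\\
12,1; 6,4,3 & 192 & 18,2; 9,6,5 & 420 & 20,7,2; 14,10,4,1 & 224\\
12,1; 8,3,2 & 144 & 18,4; 12,9,1 & 168 & 24,4,1; 12,8,7,2 & 752\\
12,2; 7,4,3 & 156 & 20,1; 10,7,4 & 544 & 24,4,3; 12,9,8,2 & 656\\
12,2; 9,4,1 & 92 & 20,1; 10,8,3 & 512 & 24,5,2; 12,10,8,1 & 608\\
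12,3; 6,5,4 & 160 & 20,3; 10,9,4 & 448 & 24,7,4; 14,12,8,1 & 384\\
12,3; 8,6,1 & 80 & 20,3; 12,10,1 & 272 & 30,3,2; 15,10,6,4 & 1244\\
14,1; 7,5,3 & 260 & 24,1; 12,8,5 & 800 & 30,5,3; 15,10,7,6 & 1196\\
14,3; 9,7,1 & 116 & 30,1; 15,10,6 & 1260 & 30,5,3; 15,12,10,1 & 956\\
15,1; 8,5,3 & 288 & 10,6,1; 7,5,3,2 & 112 & 30,5,4; 15,10,8,6 & 1164\\
15,1; 9,5,2 & 248 & 12,3,2; 6,6,4,1 & 128 & 30,5,4; 15,12,10,2 & 972\\
15,2; 10,4,3 & 216 & 18,3,2; 9,7,6,1 & 356 & 30,9,5; 18,15,10,1 & 560\\
15,2; 10,6,1 & 168 & 18,4,3; 9,8,6,2 & 332 & 30,5,3,2; 15,10,8,6,1 & 1148\\
\bottomrule
\end{tabular}
\end{table}

For each of the other seven pairs we give a number $y$ with $e\ge0$ on $(0,y]$. If $S\supset[y,\infty)$, then~\eqref{eq:LS} is
immediate. Otherwise Lemma~\ref{lem:rules}(b) is available whenever $j\ell\le y$. In each item below we first write
out~\eqref{eq:LS}, and then list inequalities whose sum implies it. Those that bound a term $\ms0\ell$ come from
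Lemma~\ref{lem:rules}(b), and the others from Lemma~\ref{lem:rules}(a).

\begin{enumerate}
\item $(12,5;10,4,3)$, $y=4$. We need $\ms03\le\ms45+\ms{10}{12}$. Use
\[
  \ms02\le\tfrac12\ms{10}{12},\quad \ms2{\tfrac52}\le\tfrac12\ms45,\quad \ms{\tfrac52}3\le\tfrac14\ms{10}{12}.
\]
\item $(9,4;8,3,2)$, $y=3$. We need $\ms02\le\ms34+\ms89$. Use
\[
  \ms01\le\tfrac12\ms89,\quad \ms1{\tfrac43}\le\tfrac13\ms34,\quad \ms{\tfrac43}{\tfrac32}\le\tfrac16\ms89,\quad
  \ms{\tfrac32}2\le\tfrac12\ms34 .
\]
\item $(15,7;14,5,3)$, $y=5$. We need $\ms03\le\ms57+\ms{14}{15}$. Use
\[
  \ms02\le\tfrac12\ms57,\quad \ms2{\tfrac73}\le\tfrac13\ms67,\quad \ms{\tfrac73}{\tfrac52}\le\tfrac16\ms{14}{15},\quad
  \ms{\tfrac52}3\le\tfrac12\ms56 .
\]
\item $(15,6,1;12,5,3,2)$, $y=5$. We need $\ms03+\ms12\le\ms56+\ms{12}{15}$. Use
\begin{gather*}
  \ms02\le\tfrac12\ms{12}{15},\quad \ms2{\tfrac52}\le\tfrac16\ms{12}{15},\quad \ms{\tfrac52}3\le\tfrac12\ms56,\\
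  \ms0{\tfrac53}\le\tfrac13\ms{12}{15},\quad \ms{\tfrac53}2\le\tfrac13\ms56 .
\end{gather*}
\item $(14,6,4;12,7,3,2)$, $y=3$. We need $\ms02+\ms67\le\ms34+\ms{12}{14}$. Use
\[
  \ms0{\tfrac32}\le\tfrac12\ms{12}{14},\quad \ms{\tfrac32}2\le\tfrac12\ms34,\quad \ms67\le\tfrac12\ms{12}{14}.
\]
\item $(20,9,6;18,10,4,3)$, $y=4$. We need $\ms03+\ms9{10}\le\ms46+\ms{18}{20}$. Use
\[
  \ms02\le\tfrac12\ms46,\quad \ms23\le\tfrac12\ms46,\quad \ms9{10}\le\tfrac12\ms{18}{20}.
\]
\item $(24,9,6,4;18,12,8,3,2)$, $y=3$. We need $\ms02+\ms68+\ms9{12}\le\ms34+\ms{18}{24}$. Use
\[
  \ms0{\tfrac32}\le\tfrac18\ms{18}{24},\quad \ms{\tfrac32}2\le\tfrac12\ms34,\quad \ms68\le\tfrac13\ms{18}{24},\quad
  \ms9{12}\le\tfrac12\ms{18}{24}.
\]
The first of these comes from cutting $(18,24]$ into four intervals of length $\frac32$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
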